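\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Warning}[Theorem]{Warning}

\def\1{{\mathbf 1}}
\def\F{{\mathbb F}}
\def\sB{{\mathcal B}}
\def\sD{{\mathcal D}}
\def\sT{{\mathcal T}}
\def\sQ{{\mathcal Q}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\crs}{\operatorname{cr}}

\begin{document}

\title{Khovanov homology of satellites and the rank of the companion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a pattern whose wrapping number is at least two and is detected by annular Khovanov homology. We prove that the mod $2$ Khovanov rank of the satellite $P(K)$ is at least a constant times the square of the rank of $K$. In particular, it exceeds the ranks of both the companion and the pattern once the former is large enough. The hypothesis holds for every pattern of wrapping number two or three, and conjecturally for all larger wrapping numbers. There is no condition on the winding number.
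\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rank inequalities for satellites}
A pattern is a link $P$ in the solid torus. Tying the solid torus into a knot $K$, with the zero framing, produces the satellite $P(K)$. Let $\Kh$ denote Khovanov homology over $\F=\F_2$ and let $U$ be the unknot. If $P$ does not lie in a ball, one expects that
\begin{equation}\label{eq:expect}
\dim \Kh(P(K)) \ge \dim \Kh(K) \quad\text{and}\quad \dim \Kh(P(K)) \ge \dim \Kh(P(U)).
\end{equation}
For knot Floer homology such inequalities have been studied by Shen \cite{She}, using satellite formulas. No comparable formulas are known for Khovanov homology.

The lower bounds for cables due to Hedden \cite{He} and Grigsby--Wehrli \cite{GW} pass through Floer homology, so they do not see all of $\Kh(K)$. A bound which does see it comes from Batson and Seed \cite{BS}, who showed that the rank of a link is at least the product of the ranks of its components. This handles parallel copies of $K$, and one skein triangle then handles Whitehead doubles. However, it says nothing directly when $P(K)$ is a knot.

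\subsection{Tight patterns}
The wrapping number of $P$ is the least number $n$ of points in which $P$ meets a meridional disc. The annular Khovanov homology of $P$ \cite{APS} vanishes in annular degrees greater than $n$. We call $P$ {\em tight} if, over $\F$, it is nonzero in annular degree $n$.

The categorified wrapping number conjecture (see \cite{M}) predicts that every pattern is tight. Its polynomial predecessor, due to Hoste and Przytycki \cite{HP}, was recently disproved by Ren \cite{Re}, but we know of no pattern which fails to be tight. By work of Xie and Zhang, all patterns of wrapping number at most three are tight, as are many others (Proposition \ref{prop:tight}).

\subsection{Growth of Khovanov homology}
Let $P$ be a tight pattern of wrapping number $n \ge 2$. We obtain the following bounds, in which $c>0$ depends only on $P$.
\begin{enumerate}
\item For every knot $K$ we have $\dim \Kh(P(K)) \ge c \, (\dim \Kh(K))^2$ (Theorem \ref{thm:main1}). Hence both inequalities in (\ref{eq:expect}) hold whenever $\dim \Kh(K)$ is large enough (Corollary \ref{cor:ineq}).
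\item If the rank of $K$ is large compared with its crossing number, the exponent $2$ improves to $n$, up to a factor polynomial in the crossing number (Theorem \ref{thm:main2}).
\end{enumerate}
This is an asymptotic form of (\ref{eq:expect}) and not the full statement. We do not prove (\ref{eq:expect}) for companions whose rank is below a threshold depending on $P$, and we prove nothing about patterns which are not tight, should any exist. The argument also needs characteristic two.

\subsection{Koszul complexes and their deformations}
Cut $P$ along a meridional disc to get a tangle on $n$ strands. Modulo tangles with turnbacks, its complex is built from copies of the identity braid. So, up to smaller cables, $\Kh(P(K))$ is built from copies of the homology of the $n$-cable of $K$. The difficulty is that these copies could cancel almost entirely.

We therefore compare $P$ with a Koszul complex $B_n$, formed from Hogancamp's operators on the stable homology of torus links \cite{Ho}. Every tight pattern builds $B_n$ in finitely many steps (Proposition \ref{prop:builds}). Although the pattern need not admit a nontrivial Batson--Seed deformation, $B_n$ does, and the deformation splits off one copy of the homology of $K$ (Proposition \ref{prop:split}). We do this twice. It then remains to find a range of degrees in which the smaller cables are too small to interfere (section \ref{sec:proof1}).

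\section{Background}

\subsection{Notation}\label{sec:notation}
We write $\sB_n$ for Bar-Natan's category of flat $(n,n)$-tangles and dotted cobordisms over $\F$, in which two dots on a sheet give zero \cite{BN}. We grade morphisms so that a saddle has degree $1$ and a dot has degree $2$. The identity tangle is $\1=\1_n$. A circle can be removed at the cost of tensoring with $A=\F[x]/(x^2)$, where $1$ and $x$ lie in degrees $-1$ and $1$. A {\em turnback} is a flat tangle without circles, other than $\1$.

A {\em complex} is a finite sum of shifted flat tangles, together with an endomorphism $d$ of degree one such that $d^2=0$. The object $a[-i]$ is $a$ placed in degree $i$. Complexes up to homotopy form a triangulated category, and $\sD_n$ denotes the strictly full triangulated subcategory generated by flat tangles. We write $XY$ for stacking, $X \sqcup Y$ for juxtaposition, $\tr X$ for the closure of the last strand and $\cl X$ for the closure of all strands. Thus $\cl X$ is a complex of vector spaces.

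For a tangle diagram $T$, let $[T] \in \sD_n$ be the sum of its resolutions, with no shifts. Its differential is $\sum_c s_c$, where $s_c$ is the saddle from the $0$-resolution to the $1$-resolution at the crossing $c$. Up to homotopy, $[T]$ is invariant under Reidemeister moves II and III, while a positive kink shifts it by $[-1]$.

\begin{Warning}
Our degree is neither the homological grading $h$ nor the quantum grading $q$. On the homology of a link diagram it equals $h-q+\text{writhe}$. When we need the homological grading we call it {\em height}. A complex has heights if its summands are labelled by integers and $d$ raises the label by one. This holds for $[T]$, and for cones of maps of pure height between complexes with heights.
\end{Warning}

For a finite-dimensional graded vector space $M$, an integer $s$ and $0<z<1$ we put
$$N(M;s)=\sum_{i \le s} \dim M^i, \qquad \|M\|_z=\sum_i z^i \dim M^i .$$
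We write $M \succeq M'$ if $\dim M^i \ge \dim M'^i$ for all $i$. The letter $C$ denotes a positive integer which may change from line to line. It never depends on the companion or on a degree.

\subsection{The top annular degree}
Let $\epsilon$ be the functor from $\sB_n$ to graded vector spaces which sends $\1$ to $\F$ and kills turnbacks and endomorphisms of $\1$ of positive degree. It is well defined because any map $\1 \to a \to \1$ through a turnback has positive degree. It extends to complexes and takes stacking to tensor product.

If $P$ is the annular closure of an $(n,n)$-tangle $T$, then $\epsilon[T]$ is the part of the annular Khovanov complex in annular degree $n$. So a pattern of wrapping number $n$ is tight exactly when it is the closure of an $(n,n)$-tangle $T$ with $H^*(\epsilon[T]) \ne 0$. By duality, the mirror of a tight pattern is tight.

\begin{Proposition}\label{prop:tight}
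Suppose that a disc minimizes $2g(S)+|S \cap P|$ among connected oriented surfaces $S$ in the solid torus which bound a meridian and are transverse to $P$. Then $P$ is tight. In particular, every pattern of wrapping number at most three is tight.
\end{Proposition}
\begin{proof}
By \cite{XZ}, annular instanton homology is nonzero in annular degree $\min_S (2g(S)+|S \cap P|)$. By the spectral sequence of \cite{X}, so is annular Khovanov homology over $\mathbb C$, and hence over $\F$. For the last claim, $|S \cap P|$ has the parity of the wrapping number $n$. So $2g(S)+|S \cap P| \ge n$ whenever $g(S) \ge 1$ and $n \le 3$.
\end{proof}

\subsection{The satellite functor}
Draw $K$ as a $(1,1)$-tangle of writhe zero and let $K_n$ be its blackboard $n$-cable. For $X \in \sD_n$ define
$$F(X) := H^*\bigl(\cl([K_n]X)\bigr).$$
This functor takes exact triangles to long exact sequences, and $F([T])=\Kh(P(K))$. Let $H_n:=F(\1_n)$ be the homology of the $n$-cable. We set $H_0=\F$, $H_n=0$ for $n<0$, and
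$$L_n := \bigoplus_{j \le n-2} H_j .$$
If $a \in \sB_n$ is a turnback, the closure of $K_n a$ is the split union of a $j$-cable of $K$, with $j \le n-2$, and an unlink. All these diagrams have writhe zero for every orientation. Hence
\begin{equation}\label{eq:turnback}
F(a) \cong H_j \otimes A^{\otimes k}
\end{equation}
as graded spaces, where $j$ and $k$ depend only on $a$.

Let $V$ be the reduced Khovanov homology of $K$, graded by $h-q$. Then
\begin{equation}\label{eq:onestrand}
[K_1] \simeq V \otimes \1_1, \qquad \dim \Kh(K)=2\dim V .
\end{equation}
This is due to Shumakovitch \cite{Shu}. Indeed, $[K_1]$ is the Khovanov complex of $K$, viewed as a complex of free $A$-modules by means of a basepoint. The sum $\nu$ of the operators $\partial/\partial x$ over all circles is a chain map with $\nu^2=0$ and $\nu x+x\nu=1$. So this complex is $A \otimes \ker \nu$.

We can now state the main results.

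\begin{Theorem}\label{thm:main1}
Let $P$ be a tight pattern of wrapping number $n \ge 2$. There exists $c>0$ such that, for every knot $K$,
$$\dim \Kh(P(K)) \ge c \, (\dim \Kh(K))^2 .$$
\end{Theorem}

\begin{Corollary}\label{cor:ineq}
For such $P$, both inequalities in (\ref{eq:expect}) hold strictly for all $K$ of sufficiently large rank. If $P$ has one component and $R=\dim \Kh(K)$, then the iterated satellites satisfy $\dim \Kh(P^m(K)) \ge c^{-1}(cR)^{2^m}$.
\end{Corollary}

\begin{Theorem}\label{thm:main2}
Let $P$ be as above. There exists $c>0$ with the following property. If $K$ is a nontrivial knot with crossing number $\crs(K)$, and $R=\dim \Kh(K)$ satisfies $cR^2 \ge \crs(K)^n$, then
$$\dim \Kh(P(K)) \ge c \, R^n/\crs(K)^n .$$
\end{Theorem}

For example, if $J$ has reduced rank $r$, then $\liminf_m (\dim \Kh(P(\#^m J)))^{1/m} \ge r^n$.

\section{Complexes modulo turnbacks}

\subsection{The quotient category}
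Let $\sT_n \subset \sD_n$ be the thick subcategory generated by the turnbacks, and let $\sQ_n=\sD_n/\sT_n$ be the Verdier quotient. Since $\sT_n$ is a two-sided ideal, stacking makes $\sQ_n$ monoidal. Since $\epsilon$ kills $\sT_n$, any $X$ with $H^*(\epsilon X) \ne 0$ is nonzero in $\sQ_n$.

The functor $F$ does not descend to $\sQ_n$, but the error is controlled by $L_n$.

\begin{Lemma}\label{lem:error}
\begin{enumerate}
\item Suppose that, in $\sQ_n$, the object $X$ lies in the thick subcategory generated by $Y$. Then there is a $C$ such that, for all $K$ and $i$,
$$\dim F(X)^i \le C \sum_{|e| \le C} \bigl(\dim F(Y)^{i+e}+\dim L_n^{i+e}\bigr).$$
\item Suppose that $X' \to X \to X''$ is an exact triangle in $\sQ_n$. Then there is a $C$ such that, for all $K$ and $i$,
$$\dim F(X)^i \le \dim F(X')^i+\dim F(X'')^i+C \sum_{|e| \le C} \dim L_n^{i+e}.$$
\end{enumerate}
\end{Lemma}
\begin{proof}
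The objects $X \in \sD_n$ which satisfy (1) for some $C$ form a thick subcategory. It contains $Y$, and it contains $\sT_n$ by (\ref{eq:turnback}). Thick subcategories containing $\sT_n$ correspond to thick subcategories of $\sQ_n$, so (1) follows.

An isomorphism in $\sQ_n$ is a roof of maps whose cones lie in $\sT_n$. By (1) with $Y=0$, it changes $\dim F(-)^i$ by at most the last term in (2). Now (2) follows because every exact triangle in $\sQ_n$ is isomorphic to the image of one in $\sD_n$.
\end{proof}

\subsection{Endomorphisms of the identity}
Let $E_n=\Hom^*_{\sQ_n}(\1,\1)$. As the endomorphism ring of a monoidal unit, it is commutative. Juxtaposition with one strand gives a ring map $E_{n-1} \to E_n$.

Let $\Delta=\Delta_n$ be the complex of the full twist, with crossings chosen so that the $1$-resolution is vertical. We put its identity resolution in height zero. The inclusion of this resolution is a chain map $\alpha:\1 \to \Delta$ which is invertible in $\sQ_n$. So a cycle $\beta \in \Hom(\1,\Delta^m)$ represents the element $(\alpha^m)^{-1} \circ \beta$ of $E_n$, and stacking cycles corresponds to multiplication. By Lemma \ref{lem:stable}, for each $i$ this gives an isomorphism
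\begin{equation}\label{eq:stable}
H^i \Hom(\1,\Delta^m) \xrightarrow{\sim} E_n^i \qquad (m \gg 0).
\end{equation}
In particular, $E_n$ is also graded by height.

Rozansky \cite{Ro} showed that the limit of the $\Delta^m$ is the Cooper--Krushkal projector \cite{CKr}. Thus $E_n$ is the homology of the endomorphism algebra of that projector. We need the following result about it, which we have reduced modulo $2$.

\begin{Theorem}[Hogancamp \cite{Ho}]\label{thm:hog}
There are elements $u_1,\dots,u_n \in E_n$, compatible with the maps $E_{n-1} \to E_n$, such that the bigraded $\F[u_1,\dots,u_n]$-module $E_n$ is the homology of
$$\F[u_1,\dots,u_n]/(u_1^2) \otimes \Lambda[\xi_2,\dots,\xi_n]$$
with respect to some $\F[u_1,\dots,u_n]$-linear differential. Here $u_k$ has degree $2$ and height $2-2k$, while $\xi_k$ has degree $3$ and height $1-2k$.
\end{Theorem}

In the notation of \cite{Ho} these bidegrees are $t^{2-2k}q^{2k}$ and $t^{1-2k}q^{2k+2}$, and our degree is the sum of the two exponents. We will use three consequences, none of which requires knowing the differential.
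\begin{enumerate}
\item[(E1)] $E_n^i=0$ for $i<0$, and $E_n^0=\F$. This also holds for $E_0=\F$.
\item[(E2)] $E_n$ is a finitely generated $\F[u_1,\dots,u_n]$-module.
\item[(E3)] $E_n^5$ is supported in heights at least $3-4n$.
\end{enumerate}

\subsection{Cells}
We say that $X \in \sQ_n$ has {\em cells} $d_1,\dots,d_p$ if there are maps $0=X_0 \to X_1 \to \dots \to X_p=X$ whose successive cones are $\1[-d_1],\dots,\1[-d_p]$. Every object has such a filtration. It follows that every thick subcategory of $\sQ_n$ is a two-sided ideal.

\begin{Lemma}\label{lem:cells}
Every nonzero object of $\sQ_n$ has cells $d_1 \le \dots \le d_p$ with $p \ge 1$.
\end{Lemma}
\begin{proof}
Take a filtration with $p$ minimal and suppose that $d_i>d_{i+1}$. These two cells are attached by an element of $E_n$ of degree $d_{i+1}-d_i+1 \le 0$. By (E1), it is zero or invertible. If it were invertible, the two cells could be cancelled, contradicting minimality. So it is zero and the cells can be exchanged. Repeating this sorts the $d_i$.
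\end{proof}

\begin{Lemma}\label{lem:weighted}
If $X$ is nonzero in $\sQ_n$, there are $0<z<1$ and $C$ such that, for all $K$,
$$\|H_n\|_z \le C \bigl(\|F(X)\|_z+\|L_n\|_z\bigr).$$
\end{Lemma}
\begin{proof}
After a shift, $X$ has cells $0=d_1 \le \dots \le d_p$. The first cell gives an exact triangle
\begin{equation}\label{eq:bottom}
I \xrightarrow{\ \phi\ } \1 \longrightarrow X
\end{equation}
in which $I$ has $p-1$ cells, all at least $1$. Take $z=1/(2p)$. Repeated use of Lemma \ref{lem:error}(2) gives
$$\|H_n\|_z \le (p-1)z\|H_n\|_z+\|F(X)\|_z+C\|L_n\|_z .$$
The first term on the right is at most half of the left side.
\end{proof}

\subsection{The Koszul complex}\label{sec:koszul}
Let $n \ge 1$. Fix $m$ so large that (\ref{eq:stable}) holds in degrees $2 \le i \le 5$ for the exponents $m$ and $2m$, on both $n-1$ and $n$ strands. For $k<n$, represent $u_k \in E_{n-1}$ by a cycle $\beta_k:\1_{n-1}[-2] \to \Delta_{n-1}^m$. Represent $u_n \in E_n$ by a cycle $\beta:\1_n[-2] \to \Delta_n^m$. We choose all these cycles of pure height. Let $\beta\beta:\1_n[-4] \to \Delta_n^{2m}$ be the result of stacking $\beta$ on itself, and define
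$$B' := \Cone(\beta_1) \cdots \Cone(\beta_{n-1}) \in \sD_{n-1}, \qquad B_n := (B' \sqcup \1_1)\Cone(\beta\beta) \in \sD_n .$$
These complexes have heights. In $\sQ_n$ we have
\begin{equation}\label{eq:koszul}
B_n \cong \Cone(u_1) \cdots \Cone(u_{n-1})\Cone(u_n^2).
\end{equation}
The reason for squaring $u_n$ will appear in Lemma \ref{lem:square}.

The next proof adapts the tensor nilpotence argument of Hopkins and Neeman \cite{N}.

\begin{Proposition}\label{prop:builds}
If $X$ is nonzero in $\sQ_n$, then $B_n$ lies in the thick subcategory of $\sQ_n$ generated by $X$.
\end{Proposition}
\begin{proof}
We first show that $\Hom^*_{\sQ_n}(\1,B_n)$ is finite-dimensional. By (E2), the $\F[u_1,\dots,u_n]$-module $\Hom^*_{\sQ_n}(\1,Y)$ is finitely generated for every $Y$. For fixed $k$, the objects $Y$ for which $u_k$ acts nilpotently on this module form a thick subcategory, hence an ideal. By the long exact sequence it contains the cone of any power of $u_k$. So it contains $B_n$, and the claim follows.

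Now shift $X$ and form the triangle (\ref{eq:bottom}). Stacking $l$ copies of $\phi$ gives a map $\phi^l:I^l \to \1$. By the octahedral axiom, its cone lies in the thick ideal generated by $X$, which is just the thick subcategory generated by $X$.

The object $I^l B_n$ has a filtration with all cells at least $l-C$. By the first paragraph, $\Hom_{\sQ_n}(I^l B_n,B_n)=0$ for large $l$. In particular the map $I^l B_n \to B_n$ induced by $\phi^l$ is zero. Thus $B_n$ is a direct summand of its cone, which is $\Cone(\phi^l)B_n$.
\end{proof}

\section{Splitting off a strand}

\subsection{Deformed complexes}
We recall the Batson--Seed deformation \cite{BS} in a form which applies to tangles. Tangle versions appear in \cite{CKa,GH,Sa}, and the obstruction argument below follows Gorsky and Hogancamp \cite{GH}. We include proofs because we must also deform maps which do not come from tangles.

Colour each component of a tangle by $0$ or $1$. Let $\kappa$ be the sum of the dot operators at the endpoints of colour $1$. It commutes with all cobordisms. A {\em $\kappa$-complex} is defined like a complex, except that $d^2=\kappa$. The maps between two $\kappa$-complexes form an ordinary complex, so cones and homotopies make sense. We can glue $\kappa$-complexes along endpoints of equal colour, since the two contributions to $d^2$ at a glued point cancel.

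For a coloured diagram $T$, let $\widetilde{[T]}$ have the same summands as $[T]$, with differential
$$d=\sum_c s_c+\sum_{c \text{ mixed}} s_c^* .$$
Here $s_c^*$ is the reverse saddle, and a crossing is mixed if its strands have different colours. At a mixed crossing, $(s_c+s_c^*)^2$ is a tube joining the two arcs of the resolution. By neck cutting, this is the sum of the dots at the two ends of the strand of colour $1$. Hence $\widetilde{[T]}$ is a $\kappa$-complex. It does not change at all when a mixed crossing is switched.

More generally, a {\em deformation} of a complex with heights $(X,d_0)$ is a $\kappa$-complex $\widetilde X=(X,d_0+d_1+\cdots)$ in which $d_j$ has height $1-2j$. When there are no endpoints, filtering by height minus degree gives a spectral sequence, and so
\begin{equation}\label{eq:semicont}
H^*(X) \succeq H^*(\widetilde X).
\end{equation}

Given deformations $\widetilde X$ and $\widetilde Y$ with the same $\kappa$, we split the differential of $\Hom(\widetilde X,\widetilde Y)$ by height as $D_0+D_1+\cdots$.

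\begin{Lemma}\label{lem:lift}
Let $f_0 \in \Hom(X,Y)$ be a cycle of degree $i$ and height $e$. Suppose that the cycle $D_1f_0$ is a boundary, and that $H^{i+1}\Hom(X,Y)$ vanishes in heights at most $e-3$. Then there is a cycle $f=f_0+f_1+\cdots$ in $\Hom(\widetilde X,\widetilde Y)$ with $f_j$ of height $e-2j$. If $f_0$ is a homotopy equivalence, so is $f$.
\end{Lemma}
\begin{proof}
We must solve $D_0f_j=D_1f_{j-1}+\dots+D_jf_0$ for $j=1,2,\dots$ in turn. The right side is a $D_0$-cycle of degree $i+1$ and height $e+1-2j$, so it is a boundary by hypothesis. The process stops because heights are bounded.

If $f_0$ is a homotopy equivalence, choose a contraction $\eta$ of $\Cone(f_0)$ of height $-1$. On $\Cone(f)$, the null-homotopic map $d\eta+\eta d$ is the identity plus terms which lower height. It is therefore invertible, so $\Cone(f)$ is contractible.
\end{proof}

\begin{Lemma}\label{lem:reid}
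Up to homotopy, $\widetilde{[T]}$ is invariant under Reidemeister moves II and III.
\end{Lemma}
\begin{proof}
By gluing, it suffices to treat the two local diagrams $T$ and $T'$ of the move. They can be viewed as diagrams of the same braid. Stacking with a braid is an equivalence, so $H^*\Hom([T],[T']) \cong \End(\1)$ is concentrated in a single height. Now apply Lemma \ref{lem:lift} to the usual equivalence $[T] \to [T']$.
\end{proof}

From now on the last of the $n$ strands has colour $1$ and the others have colour $0$. In $K_n$ or in the full twist, switch mixed crossings until the last strand lies above all the others. It can then be pulled to the right by moves II and III. Using (\ref{eq:onestrand}) we obtain
\begin{equation}\label{eq:separate}
\widetilde{[K_n]} \simeq V \otimes ([K_{n-1}] \sqcup \1_1), \qquad \widetilde\Delta_n \simeq \Delta_{n-1} \sqcup \1_1 .
\end{equation}
Let $X \in \sD_n$ have heights, and suppose that it has a deformation $\widetilde X$ with $\tr \widetilde X \in \sD_{n-1}$. Applying (\ref{eq:semicont}) and (\ref{eq:separate}) to $\cl([K_n]X)$ gives
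\begin{equation}\label{eq:splitgeneral}
F(X) \succeq V \otimes F(\tr \widetilde X).
\end{equation}
The case $X=\widetilde X=\1$ is the Batson--Seed inequality for cables,
\begin{equation}\label{eq:cables}
H_n \succeq V \otimes A \otimes H_{n-1}.
\end{equation}

\subsection{Deforming the Koszul complex}
The degrees in Theorem \ref{thm:hog} leave room for $\xi_n$ to obstruct the deformation of $u_n$. Passing to the square removes this possibility.

\begin{Lemma}\label{lem:square}
The cycle $\beta\beta$ extends, as in Lemma \ref{lem:lift}, to a cycle $\gamma:\1[-4] \to \widetilde\Delta_n^{2m}$.
\end{Lemma}
\begin{proof}
The cycle $\beta\beta$ has degree $4$ and height $4-4n$. By (E3) and the choice of $m$, the group $H^5\Hom(\1,\Delta_n^{2m})$ vanishes in heights at most $1-4n$. So we need only show that $D_1(\beta\beta)$ is a boundary.

The element $D_1\beta \in \Hom(\1,\Delta_n^m)$ is a cycle, representing some $v \in E_n^3$. Since $D_1$ is a sum over crossings,
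$$D_1(\beta\beta)=(D_1\beta)\beta+\beta(D_1\beta).$$
This represents $vu_n+u_nv$, which is zero because $E_n$ is commutative of characteristic two. By (\ref{eq:stable}) it is a boundary.
\end{proof}

\begin{Proposition}\label{prop:split}
For each $n \ge 1$ there is an object $G_{n-1} \in \sD_{n-1}$, nonzero in $\sQ_{n-1}$, such that for all $K$,
$$F(B_n) \succeq V \otimes F(G_{n-1}).$$
\end{Proposition}
\begin{proof}
The $\kappa$-complex $\widetilde B_n=(B' \sqcup \1_1)\Cone(\gamma)$ is a deformation of $B_n$. Put
$$G_{n-1} := \tr \widetilde B_n = B'\Cone(\tr \gamma).$$
By (\ref{eq:separate}) we may regard $\tr\gamma$ as a chain map $A \otimes \1_{n-1}[-4] \to A \otimes \Delta_{n-1}^{2m}$. Hence $G_{n-1} \in \sD_{n-1}$, and the inequality is (\ref{eq:splitgeneral}).

To see that $G_{n-1}$ is nonzero in $\sQ_{n-1}$, apply $\epsilon$. Since $\epsilon\Delta_{n-1}=\F$, the complex $\epsilon G_{n-1}$ is a tensor product of cones of maps $\F[-2] \to \F$ and of one map $A[-4] \to A$. These maps vanish for degree reasons, so $H^*(\epsilon G_{n-1}) \ne 0$.
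\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

Write $P$ as the closure of an $(n,n)$-tangle $T$ with $H^*(\epsilon[T]) \ne 0$. Then $[T]$ is nonzero in $\sQ_n$. Put $D=\dim \Kh(P(K))$ and $\rho=N(V;0)$.

Mirroring both $P$ and $K$ preserves $D$ and reverses the grading of $V$. The mirror of $P$ is also tight, so we may assume that
$$\rho \ge \tfrac12 \dim V=\tfrac14 \dim \Kh(K).$$
It suffices to prove that $D \ge c\rho^2$. Since $D \ge 1$, we may also assume that $\rho$ exceeds any given constant.

For every $M$ we have $N(V \otimes M;s) \ge \rho N(M;s)$ and $\|V \otimes M\|_z \ge \rho\|M\|_z$. As $A$ has a generator of negative degree, (\ref{eq:cables}) gives
\begin{equation}\label{eq:monotone}
N(H_j;s) \ge \rho N(H_{j-1};s), \qquad \|H_j\|_z \ge \rho\|H_{j-1}\|_z .
\end{equation}
So for $j \le n$ we may replace $L_j$ by $H_{j-2}$ in upper bounds involving $N$ or $\|\cdot\|_z$, at the cost of a constant.

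\subsection{Splitting twice}
Apply Proposition \ref{prop:builds} to $[T]$. Together with Proposition \ref{prop:split} and Lemma \ref{lem:error}(1), it gives, for every $s$,
$$\rho N(F(G_{n-1});s) \le N(F(B_n);s) \le C\bigl(D+N(H_{n-2};s+C)\bigr).$$
Since $n-1 \ge 1$ and $G_{n-1}$ is nonzero in $\sQ_{n-1}$, the same argument applies to $G_{n-1}$. Writing $M=F(G_{n-2})$, we get
$$\rho N(M;s) \le N(F(B_{n-1});s) \le C\bigl(N(F(G_{n-1});s+C)+N(H_{n-3};s+C)\bigr).$$
Multiply the second inequality by $\rho$, substitute the first, and use (\ref{eq:monotone}) to absorb the term involving $H_{n-3}$. We find a constant $C_1$ such that
\begin{equation}\label{eq:twice}
\rho^2 N(M;s) \le C_1\bigl(D+N(H_{n-2};s+C_1)\bigr) \qquad \text{for all } s.
\end{equation}

\subsection{Choosing the range of degrees}
We have no bound for $\dim H_{n-2}$ in terms of $\dim M$, so we cannot let $s$ tend to infinity in (\ref{eq:twice}). Instead we use Lemma \ref{lem:weighted} to choose $s$.

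That lemma, applied to $G_{n-2}$, provides a number $z$ independent of $K$ for which
$$\|H_{n-2}\|_z \le C\bigl(\|M\|_z+\|H_{n-4}\|_z\bigr) \le C\|M\|_z+C\rho^{-2}\|H_{n-2}\|_z .$$
For large $\rho$ it follows that $\|H_{n-2}\|_z \le C\|M\|_z$. In particular $M \ne 0$. Since $\sum_{s \in \mathbb Z} z^s N(M;s)=\|M\|_z/(1-z)$, and likewise for $H_{n-2}$, there is a constant $C_2$ with
$$\sum_{s \in \mathbb Z} z^s N(H_{n-2};s+C_1) \le C_2 \sum_{s \in \mathbb Z} z^s N(M;s).$$
The right side is positive. Hence there is an integer $s$, depending on $K$, such that
$$N(M;s) \ge 1 \quad\text{and}\quad N(H_{n-2};s+C_1) \le C_2 N(M;s).$$
For this $s$, inequality (\ref{eq:twice}) gives
$$(\rho^2-C_1C_2)\,N(M;s) \le C_1 D.$$
Once $\rho^2 \ge 2C_1C_2$, we conclude that $D \ge \rho^2/(2C_1)$. This proves Theorem \ref{thm:main1}, and Corollary \ref{cor:ineq} follows at once. \qed

\section{Proof of Theorem \ref{thm:main2}}

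Keep the notation $T$ and $D$, and let $W=\crs(K)$. By adding kinks, draw $K$ with writhe zero and at most $2W$ crossings. For fixed $X$, every resolution occurring in $\cl([K_j]X)$ with $j \le n$ has at most $CW$ circles. So $F(X)$ lies in degrees $|i| \le CW$. With $z=1-1/W$, the numbers $\|F(X)\|_z$ and $\dim F(X)$ therefore agree up to a constant factor.

Let $Z_k$ be the product of the first $k$ cones in (\ref{eq:koszul}), so that $Z_0=\1$ and $Z_n \cong B_n$. In $\sQ_n$ there are exact triangles $Z_{k-1}[-e] \to Z_{k-1} \to Z_k$ with $e \in \{2,4\}$. By Lemma \ref{lem:error}(2),
$$(1-z^e)\|F(Z_{k-1})\|_z \le \|F(Z_k)\|_z+C\dim L_n .$$
Since $1-z^e \ge 1/W$, iterating gives
$$\dim H_n \le CW^n\bigl(\dim F(B_n)+\dim L_n\bigr) \le CW^n(D+\dim L_n).$$
The last step uses Proposition \ref{prop:builds} and Lemma \ref{lem:error}(1).

By (\ref{eq:cables}) we have $\dim H_j \ge R\dim H_{j-1}$. Hence $\dim L_n \le nR^{-2}\dim H_n$ and $\dim H_n \ge R^n$. If $R^2 \ge 2nCW^n$, the term involving $L_n$ can be absorbed, leaving $R^n \le 2CW^nD$. \qed

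\appendix

\section{Powers of the full twist}

Here we prove (\ref{eq:stable}). The argument is Rozansky's \cite{Ro}, except that we need stabilization with respect to degree rather than height.

\begin{Lemma}\label{lem:twist}
For each $n$ there is a $C$ such that, for all $m \ge 0$, the homology of $\cl(\Delta_n^m)$ vanishes in degrees below $-C$, and for every turnback $a$ the homology of $\cl(\Delta_n^m a)$ vanishes in degrees below $2m-C$.
\end{Lemma}
\begin{proof}
We use induction on $n$, the cases $n \le 1$ being trivial. Factor a turnback as $a=a'a''$ through its $j \le n-2$ through strands. The full twist on $n$ strands composed with $a'$ is isotopic to $a'$ composed with the full twist on $j$ strands.

Orient these tangles, and let $b$ be the algebraic number of strands passing upwards. The two diagrams have writhes $n-b^2$ and $j-b^2$, so $\Delta_n a' \simeq a'\Delta_j[-(n-j)]$. Therefore
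$$\cl(\Delta_n^m a) \simeq \cl(\Delta_j^m a''a')[-m(n-j)].$$
As $a''a'$ is a fixed flat tangle on $j$ strands, the second claim follows by induction.

The cone of $\alpha$ is built from finitely many shifted turnbacks. So the cone of $\cl(\Delta_n^m) \to \cl(\Delta_n^{m+1})$ has no homology in degrees below $2m-C$. The first claim follows by induction on $m$.
\end{proof}

\begin{Lemma}\label{lem:stable}
For each $i$, the map $H^i\Hom(\1,\Delta^m) \to E_n^i$ is an isomorphism for all large $m$.
\end{Lemma}
\begin{proof}
Consider the cohomological functor $\Phi(X)=\varinjlim_m H^*\Hom(X,\Delta^m)$ on $\sD_n$. For a flat tangle $a$ with reflection $\bar a$ we have $\Hom(a,\Delta^m) \cong \cl(\Delta^m\bar a)[-n]$. By Lemma \ref{lem:twist}, $\Phi$ vanishes on turnbacks and hence on $\sT_n$.

An element of $E_n$ is a roof $\1 \leftarrow X \to \1[i]$ whose first map has cone in $\sT_n$. That map induces an isomorphism $\Phi(\1) \to \Phi(X)$, so $\Phi(\1) \to E_n$ is surjective. A map $\1 \to \Delta^m[i]$ which vanishes in $\sQ_n$ factors through an object of $\sT_n$, so it vanishes in $\Phi(\1)$. Thus $\Phi(\1) \cong E_n$.

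Finally, the last paragraph of the proof of Lemma \ref{lem:twist} shows that the direct system $H^i\Hom(\1,\Delta^m)$ is eventually constant.
\end{proof}

\end{document}
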